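\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\dto}{\ensuremath{\text{\textsc{Dto}}}}
\newcommand{\rto}{\ensuremath{\text{\textsc{Rto}}}}
\newcommand{\opt}{\ensuremath{\text{\textsc{Opt}}}}
\newcommand{\obl}{\mathsf{obl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A Short Analysis of Truly Online Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the access graph model of paging, the request sequence is a walk in a
graph. Fiat and Mendel showed that an algorithm need not know this graph in
order to come within a constant factor of the best competitive ratio for it.
Their analysis of the deterministic case rests on a long recursive
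construction, and they asked for a simpler proof.

We give one, for the same algorithm. It follows the requests in order of time.
When the walk splits a path of unrequested pages, we charge only for the
shorter part, and a single exchange along a cycle raises the lower bound to
match. The paper is self-contained: it also treats the randomized algorithm,
and proves all the lower bounds that it uses.
\end{abstract}

\section{Introduction}

\subsection{Paging and Locality of Reference}

A paging algorithm manages a memory of $k$ page slots, initially empty. A
request for a page that is not in memory is a \emph{fault}. The page is then
loaded, and if the memory is full, another page is evicted. We write
$A(\sigma)$ for the number of faults of an algorithm $A$ on a sequence
$\sigma$, and $\opt(\sigma)$ for the least number possible when $\sigma$ is
known in advance.

Borodin, Irani, Raghavan and Schieber~\cite{BIRS95} model locality of
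reference by an undirected \emph{access graph} $G$ on the pages. Consecutive
requests must be equal or adjacent in $G$. For an online algorithm $A$,
consider the inequality
\[ E[A(\sigma)]\le r\cdot\opt(\sigma)+c
   \qquad\text{for every walk $\sigma$ in $G$.} \]
The \emph{strict ratio} $r_A(G,k)$ is the infimum of the $r$ for which it
holds with $c=0$. The \emph{asymptotic ratio} $r^\infty(G,k)$ of the graph is
the infimum of the $r$ for which it holds with some constant $c$ and some
deterministic online $A$. Allowing randomized $A$ gives
$r^\infty_\obl(G,k)\le r^\infty(G,k)$. Neither asymptotic ratio increases when
$G$ is replaced by a subgraph.

\subsection{Truly Online Algorithms}

An algorithm is \emph{truly online} if it sees the requests but is not given
$G$. It is \emph{very strongly competitive} if its strict ratio is
$O(r^\infty(G,k)+1)$ in the deterministic case, or $O(r^\infty_\obl(G,k)+1)$
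in the randomized case, with constants independent of $G$ and $k$.

The main result of Fiat and Mendel~\cite{FM06} is that two truly online
algorithms, the randomized {\rto} and the deterministic {\dto}, are very
strongly competitive. Both use $O(k\log n)$ bits of storage, where $n$ is the
number of pages. We prove this result in the form
\[ r_{\rto}(G,k)\le 16\,r^\infty_\obl(G,k)+32,\qquad
   r_{\dto}(G,k)\le 732\,\bigl(r^\infty(G,k)+1\bigr) \]
(Theorems~\ref{thm:rto} and~\ref{thm:dto}). The algorithms are unchanged, and
the bounds hold however their free choices are made. The constants are not
optimized.

Nearly all the difficulty in~\cite{FM06} lies in one lemma about {\dto}. Its
proof fills Section~5 of that paper, and finding a simpler one is the first
open problem listed there. Our contribution is the proof of this lemma in
Section~\ref{sec:main}. It needs no recursive or irreducible decompositions
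and no vine selections.

\subsection{Related Work}

Borodin \emph{et al.}~\cite{BIRS95} derive lower bounds from trees and from
vine decompositions. For a known access graph, Irani, Karlin and
Phillips~\cite{IKP96} attain the optimal deterministic ratio up to a constant
factor, and Fiat and Karlin~\cite{FK95} attain the randomized one. The
three-part design of {\rto} and {\dto} originates in~\cite{FK95}.
Lemmas~\ref{lem:det} and~\ref{lem:rand} below are versions of the lower bounds
in these three papers.

Spanning trees with many leaves are studied by Kleitman and West~\cite{KW91}.
Proposition~\ref{prop:leaves}(a) is a weak form of a theorem of Bankevich and
Karpov~\cite{BK11}, and we prove it by local improvement in the manner of Lu
and Ravi~\cite{LR96}.

We know of no analysis of {\dto} other than that of Fiat and Mendel.
Sections~\ref{sec:rto}, \ref{sec:dto} and~\ref{sec:ext} follow their arguments
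in condensed form. Two ingredients of Section~\ref{sec:main} also occur in
their proof: about $g$ evictions halve an unmarked path, where $g$ is the
number of new pages, and a path on the cycle closed by a new edge can be made
a vine. Charging a split to its smaller side is a standard device in amortized
analysis. What is new is that these three ideas, applied in order of time,
make the recursion unnecessary.

\section{Preliminaries}\label{sec:prelim}

We assume $k\ge2$, since for $k=1$ there are no choices to make. Logarithms
are binary, and $\log^+x=\max\{0,\log x\}$. Connected graphs are nonempty, and
$|p|$ is the number of vertices of a path $p$.

Cut the request sequence greedily into \emph{phases}, each as long as possible
subject to containing at most $k$ distinct pages. A page requested in a phase
is \emph{new} if it was not requested in the preceding phase.

\begin{lemma}[\cite{FKLMSY91}]\label{lem:opt}
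If phase $i$ has $g_i$ new pages, then $\opt(\sigma)\ge\frac12\sum_i g_i$.
\end{lemma}
\begin{proof}
Phase $1$ costs $g_1$. For $i>1$, phases $i-1$ and $i$ contain $k+g_i$
distinct pages, so together they cost at least $g_i$. Summing counts each
phase at most twice.
\end{proof}

A page is \emph{marked} from the moment it is requested until the end of the
phase. A \emph{marking algorithm} evicts only unmarked pages. It faults $g_1$
times in the first phase, so we need only study a later phase, with $g$ new
pages, $1\le g\le k$. Such a phase starts with the $k$ pages of the preceding
phase in memory. While one of these pages is unmarked, it is called
\emph{stale} if it is in memory, and a \emph{hole} otherwise.

At every fault some stale page exists, and one is evicted. No page is evicted
twice or causes two faults in the phase. After a request has been served, the
number of holes equals the number of new pages seen so far. Hence
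\begin{equation}\label{eq:holes}
\text{there are at most $g$ holes, and at most $g-1$ just before an eviction.}
\end{equation}

We turn to the lower bounds.

\begin{definition}[\cite{BIRS95}]
A \emph{vine decomposition} of a graph partitions its vertices into a set
inducing a connected subgraph, the \emph{backbone}, and paths, the
\emph{vines}, such that every endpoint of a vine has a neighbor in the
backbone. A vine may be a single vertex.
\end{definition}

Suppose that a walk in a graph on $k+h$ vertices consists of $N$
\emph{rounds}, each with at most $k$ distinct pages. Then
\begin{equation}\label{eq:rounds}
\opt\le k+Nh .
\end{equation}
Indeed, always evict a page that the current round does not use. Once the
memory is full, only the $h$ absent pages can cause faults in the rest of a
round.

\begin{lemma}\label{lem:det}
The vines of a vine decomposition of a graph $H$ on $k+1$ vertices satisfy
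$\sum_p\log(|p|+1)\le r^\infty(H,k)+1$.
\end{lemma}
\begin{proof}
Let $m=\sum_p(1+\lfloor\log|p|\rfloor)\ge\sum_p\log(|p|+1)$. Against a
deterministic algorithm we play rounds of $m-1$ steps. During a round the walk
stays in a connected set $X$, which is initially the backbone. The part of
each vine outside $X$ is a subpath.

In each step, pick a page $x$ that is not in memory. If $x\notin X$, it lies
on one of these subpaths, say with $a$ vertices; add to $X$ the
$\lceil a/2\rceil$ vertices at the end nearer to $x$. Now $x\in X$, and we
walk to $x$, forcing a fault. After the last step, walk back to the backbone.

It takes $1+\lfloor\log|p|\rfloor$ halvings to use up a vine $p$, so after
$m-1$ steps $X$ still misses a vertex. Thus \eqref{eq:rounds} applies with
$h=1$, and letting $N\to\infty$ gives $r^\infty(H,k)\ge m-1$.
\end{proof}

\begin{lemma}\label{lem:rand}
Let $H$ have $k+h$ vertices, $h\ge1$. Let $x_1,\dots,x_m$ be distinct vertices
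such that $H-\{x_i,\dots,x_j\}$ is connected for all $i\le j$. Then
$\log(m/h)\le 2r^\infty_\obl(H,k)+1$. In particular, this holds with $m=|p|$
for any vine $p$ of a vine decomposition of $H$.
\end{lemma}
\begin{proof}
Let $d=\lfloor\log(m/h)\rfloor$; we may assume $d\ge1$. Put
$U_0=\{x_1,\dots,x_{h2^d}\}$ and fix a vertex $z\notin U_0$. A round has $d$
steps. In step $i$, toss a fair coin to choose $U_i$ as the first or the
second half of $U_{i-1}$, and request a closed walk from $z$ that visits
exactly the vertices outside $U_i$.

At least $h$ pages are absent from memory before the toss, and each is
requested in this step with probability at least $1/2$. So any online
algorithm expects at least $dh/2$ faults per round. A round avoids the $h$
pages of $U_d$, and \eqref{eq:rounds} gives $r^\infty_\obl(H,k)\ge d/2$.
\end{proof}

\begin{proposition}\label{prop:leaves}
Let $H$ be a connected graph with more than $k$ and at most $2k$ vertices, and
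let $\ell$ be the largest number of leaves in a subtree of $H$. Then
\begin{enumerate}
\item[(a)] at most $10\ell$ vertices of $H$ have degree three or more;
\item[(b)] $\ell\le4(r^\infty(H,k)+1)$ and $\log\ell\le2r^\infty_\obl(H,k)+3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Attaching a vertex to a tree never lowers the number of leaves, so some
spanning tree $F$ has $\ell$ leaves.

(a) Fewer than $2\ell$ vertices have degree other than two in $F$, and the
remaining vertices form fewer than $2\ell$ paths. Let $v$ lie on such a path
with at least two of its vertices on each side. Suppose that $H$ has an edge
$vu$ outside $F$, and let the path in $F$ from $v$ to $u$ begin with $v,a,b$.
Replace the edge $ab$ by $vu$. In the new spanning tree $a$ is a leaf. If
$u=b$, no leaf is lost. Otherwise $b$ becomes a leaf too, and only $u$ can be
lost. Both cases contradict the choice of $F$. So each path contains at most
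four vertices of degree three or more in $H$, and the total is at most
$2\ell+8\ell$.

(b) A tour around $F$ has fewer than $4k$ steps. Cut it into four walks of at
most $k$ steps each. One of them visits at least $\ell/4$ leaves of $F$.
Extend the subtree that it visits to a subtree of $F$ on $k+1$ vertices. This
tree has at least $\ell/4$ leaves. Apply Lemma~\ref{lem:det} to it with the
leaves as vines, and Lemma~\ref{lem:rand} with the leaves as $x_1,\dots,x_m$.
\end{proof}

\section{The Randomized Algorithm}\label{sec:rto}

Fix a phase other than the first, with requests $\sigma_1,\sigma_2,\dots$ and
$g$ new pages. Both algorithms use a tree $T$ on the $k$ pages of the
preceding phase, whose edges join pages requested consecutively in that phase.
Any such tree will do. For example, join each page except the first to the
page requested just before its first occurrence. This tree is built online in
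$O(k\log n)$ bits, and the other data used below fit in the same space. Let
$C$ be the set of vertices whose degree in $T$ is not two.

\paragraph{Algorithm {\rto} \cite{FM06}.} This is a marking algorithm with
three eviction rules, used in turn. When a rule offers no page to evict, the
next sub-phase begins and handles the same fault.

\begin{description}
\item[Sub-phase I:] Evict a uniformly random stale page of $C$.

\item[Sub-phase II:] At the start, create a set $A_v=\{v\}$ for each hole $v$;
all these holes lie in $C$. A set is \emph{alive} if it consists of holes and
has a stale neighbor in $T$. To serve a fault, take a smallest live set, evict
one of its stale neighbors, and add that page to the set.

\item[Sub-phase III:] Evict a uniformly random stale page.
\end{description}

\subsection*{Competitive Analysis}

Let $G_i$ be the union of $T$ and the walk $\sigma_1,\dots,\sigma_i$. A vertex
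that is unmarked at time $i$ has only its $T$-edges in $G_i$. Let $H$ be the
last $G_i$, together with the edge by which the walk entered the phase. Then
$H$ is a connected subgraph of $G$ on $k+g$ vertices. Define $\ell$ as in
Proposition~\ref{prop:leaves}. Since $T$ has at most $\ell$ leaves,
$|C|\le2\ell$.

If sub-phase III is reached, let $\sigma_\tau$ be the request that causes its
first eviction, and let $\Pi$ be the set of stale pages just before that
eviction. As $\Pi$ avoids $C$, it induces disjoint paths $q_1,\dots,q_t$
in $T$.

\begin{proposition}\label{prop:start}
The paths $q_1,\dots,q_t$ are the vines of a vine decomposition of $G_\tau$,
and $t\le\ell$.
\end{proposition}
\begin{proof}
Every endpoint of a $q_j$ has a neighbor in $T$ outside $\Pi$. We check that
$G_\tau-\Pi$ is connected. The marked pages form a walk, so they lie in one
component. Any other component $X$ consists of holes. Each $x\in X$ belongs to
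some $A_v$. This set is connected and avoids $\Pi$, so $A_v\subseteq X$. Thus
$A_v$ consists of holes, and as it is not alive, $x$ has no neighbor in $\Pi$.
It follows that $X$ contains all $T$-neighbors of its members, and hence all
of $T$. This is impossible, since $\Pi\ne\emptyset$.

Attaching each $q_j$ by one end to a spanning tree of the backbone gives a
tree with at least $t$ leaves, so $t\le\ell$.
\end{proof}

Let $\rho=r^\infty_\obl(H,k)$. New pages cause $g$ faults. Every other fault
is on a page evicted in one of the three sub-phases.

We use the following estimate twice. Let $S$ be a set of vertices of $T$ such
that, whenever $j>g$ of them are unmarked, these $j$ are equally likely to be
holes. By~\eqref{eq:holes}, the expected number of faults on $S$ is then at
most
\begin{equation}\label{eq:sym}
\sum_{j=1}^{|S|}\min\{1,g/j\}\le g\bigl(1+\log^+(|S|/g)\bigr).
\end{equation}

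\paragraph{Sub-phase I.} The evicted pages lie in $C$. While more than $g$
pages of $C$ are unmarked, one of them is stale, so only the first rule has
been used. That rule treats them symmetrically. By \eqref{eq:sym} and
Proposition~\ref{prop:leaves}(b), the expected number of faults on $C$ is at
most $g(1+\log(2\ell))\le g(2\rho+5)$.

\paragraph{Sub-phase II.} The sets $A_v$ are disjoint, and a set that ceases
to be alive never revives. List the sets that grow by the time of their last
growth, latest first. When the $j$th set is last chosen, the first $j$ sets
are all alive and it is a smallest one. By \eqref{eq:holes} its size is then
at most $g/j$, so it grows at most $g/j$ times in all. Hence this sub-phase
evicts at most $g(1+\log|C|)\le g(2\rho+5)$ pages.

\paragraph{Sub-phase III.} Condition on the run up to the start of this
sub-phase. The evicted pages lie in $\Pi$, and by symmetry \eqref{eq:sym}
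applies to $\Pi$. Let $q$ be the longest of $q_1,\dots,q_t$. The subgraph
$G_\tau$ of $H$ has $k+h$ vertices with $1\le h\le g$. By
Propositions~\ref{prop:start} and~\ref{prop:leaves}(b) and
Lemma~\ref{lem:rand},
\[ \log(|\Pi|/g)\le\log\ell+\log(|q|/h)\le4\rho+4 . \]
So the expected number of faults on $\Pi$ is at most $g(4\rho+5)$.

\medskip
In total, the phase costs at most $g(8\rho+16)$ in expectation. Since $H$ is a
subgraph of $G$, Lemma~\ref{lem:opt} yields:

\begin{theorem}\label{thm:rto}
For every access graph $G$ and every $k$,
$r_{\rto}(G,k)\le16\,r^\infty_\obl(G,k)+32$.
\end{theorem}

\section{The Deterministic Algorithm}\label{sec:dto}

\paragraph{Algorithm {\dto} \cite{FM06}.} The framework is that of {\rto},
with the following rules.

\begin{description}
\item[Sub-phase I:] Evict any stale page of $C$.
\item[Sub-phase II:] Proceed as in {\rto}, but take any live set.
\item[Sub-phase III:] Among the inclusion-maximal paths of unmarked vertices
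in $T$, take any one that contains a stale page. Evict a stale page of this
path as near to its midpoint as possible.
\end{description}

\subsection*{Competitive Analysis}

We keep the notation of Section~\ref{sec:rto}, except that from now on
$\rho=r^\infty(H,k)$. Proposition~\ref{prop:start} remains valid, because its
proof does not depend on the choices made in the first two sub-phases. Each
fault causes one eviction, so it is enough to count evictions.

\paragraph{Sub-phases I and II.} Sub-phase I evicts at most $|C|$ pages.
By~\eqref{eq:holes}, each set $A_v$ grows at most $g-1$ times. Together the
two sub-phases evict at most $g|C|\le2g\ell\le8g(\rho+1)$ pages.

\paragraph{Sub-phase III.} The next section proves the following.

\begin{lemma}\label{lem:main}
{\dto} evicts at most $358\,g(\rho+1)$ pages in sub-phase III.
\end{lemma}

The phase therefore costs at most $366\,g(\rho+1)$, and Lemma~\ref{lem:opt}
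yields:

\begin{theorem}\label{thm:dto}
For every access graph $G$ and every $k$,
$r_{\dto}(G,k)\le732\,(r^\infty(G,k)+1)$.
\end{theorem}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

\subsection{Informal Exposition}

If the walk could enter an unmarked path of $m$ pages only at its ends, the
midpoint rule would spend about $g\log(m/g)$ evictions on it. The difficulty
is that the walk may jump into the interior along an edge outside $T$, and
split the path in two.

We regard the longer part as the old path, which has merely shrunk. Only the
shorter part adds to the cost. The edge of the jump closes a cycle, and this
cycle must run through the whole of one of the two parts, because the walk has
not yet touched either of them. That part can be made a vine. We do not
control which part it is, but it is at least as long as the shorter one, so it
pays for the added cost.

\subsection{Preliminaries}

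At time $i\ge\tau$, with $\sigma_i$ already marked, the unmarked vertices of
$\Pi$ induce disjoint paths in $T$. We call them \emph{intervals}, and follow
them over time.

The intervals $q_1,\dots,q_t$ are \emph{born} at time $\tau$. A later request
for a vertex of an interval $I$ either removes an endpoint of $I$, or
\emph{splits} $I$ into two nonempty parts. In a split the longer part keeps
the name $I$, and the shorter part is born as a new interval; ties are broken
arbitrarily. Let $m_I$ be the number of vertices of $I$ at birth, and put
\[ w(m)=\log^+\frac{m+1}{g},\qquad W=\sum_I w(m_I), \]
where the sum is over all intervals ever born. The \emph{weight} of a vine $p$
is $w(|p|)$, and the weight of a vine decomposition is the total weight of its
vines.

Let $s$ be the number of vertices of degree three or more in $H$. If
$\sigma_i$ splits an interval, both its neighbors in $T$ are unmarked. So the
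edge $\sigma_{i-1}\sigma_i$ is not in $G_{i-1}$, and it gives $\sigma_i$ a
third neighbor. Hence there are at most $s$ splits, and at most $s+t$
intervals.

A request is \emph{irregular} for $I$ if it splits $I$, or if it marks a
vertex of $I$ that is an endpoint of one of the original paths
$q_1,\dots,q_t$. Let $b_I$ be the number of such requests. Then
$\sum_I b_I\le s+2t$.

\subsection{The Proof}

\subsubsection*{The Upper Bound}

\begin{lemma}\label{lem:upper}
{\dto} evicts at most $2g\,(w(m_I)+b_I+2)$ pages from an interval $I$.
\end{lemma}
\begin{proof}
Group the evictions from $I$ into consecutive blocks of $g+1$. Call a complete
block \emph{regular} if no request between its first and last evictions is
irregular for $I$. At most $b_I$ complete blocks are not regular. We claim
that if $I$ has $m$ vertices at the start of a regular block, then it has at
most $(m+g)/2$ at the end.

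By~\eqref{eq:holes}, some page $x$ evicted in the block is requested before
the block ends. Let $J$ be the interval $I$ as it was when $x$ was evicted.
During the block $I$ loses only endpoints. So by the time $x$ is requested,
all of $J$ from one of its endpoints $y$ up to $x$ has been marked. By
regularity $y$ is not an endpoint of any $q_j$, so both its neighbors in $T$
lie in $\Pi$. One of them is outside $J$, and was therefore already marked
when $x$ was evicted.

Let $p$ be the maximal unmarked path that {\dto} used to choose $x$. It
contains $J$, because the vertices of $J$ have degree two in $T$. It ends at
$y$, because $y$ has a marked neighbor. Number the vertices of $p$ as
$1,\dots,|p|$ starting from $y$, and let $x$ have number $a$. The vertices
numbered $a+1,\dots,|p|-a$, if any, are nearer to the midpoint than $x$, so
they were holes. Thus $|p|-2a\le g$, and $a\ge(|J|-g)/2$. At the end of the
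block $I$ has at most $|J|-a\le(|J|+g)/2\le(m+g)/2$ vertices, as claimed.

Since $I$ never grows, after $j$ regular blocks we have $|I|\le g+m_I/2^j$.
For $j=\lceil w(m_I)\rceil$ this is at most $2g$, and at most $2g$ more
evictions can follow. The total is at most
\[ (g+1)\bigl(\lceil w(m_I)\rceil+b_I\bigr)+2g\le2g\,(w(m_I)+b_I+2).
\qedhere \]
\end{proof}

\subsubsection*{The Lower Bound}

\begin{lemma}\label{lem:exchange}
$H$ has a vine decomposition of weight at least $W-s$.
\end{lemma}
\begin{proof}
Call a vertex \emph{plain} at time $i$ if it lies in $\Pi$ and has degree two
in $G_i$. The plain vertices induce disjoint paths in $T$, which we call
\emph{threads}. Every interval lies within a thread. For $i\ge\tau$ we
maintain a vine decomposition of $G_i$ whose vines are threads, and whose
weight is at least
\[ \sum_{I\text{ born by time }i}w(m_I)\;-\;
   \bigl|\{x\in\Pi:\ x\text{ is not plain at time }i\}\bigr| . \]
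This suffices, as the last $G_i$ is a spanning subgraph of $H$.
Proposition~\ref{prop:start} provides the decomposition for $i=\tau$.

Let $i>\tau$, $u=\sigma_{i-1}$ and $v=\sigma_i$. If $G_i=G_{i-1}$, no interval
is born and there is nothing to do. Otherwise $uv$ is a new edge, and we take
two steps.

\emph{Step 1: move $u$ and $v$ into the backbone.} If $u$ lies on a vine $p$,
move $u$ and the shorter side of $p-u$ into the backbone, which stays
connected. The longer side $p'$ remains a vine, unless it is empty. Since
$|p'|+1\ge(|p|+1)/2$ and $w(0)=0$, the weight drops by at most $1$. This is
allowed, because $u$ ceases to be plain. Then do the same for $v$. We now have
a vine decomposition of $G_{i-1}$ whose vines are threads at time $i$. It is
also one of $G_i$, once $v$ is added to the backbone in case $v$ is not a
vertex of $G_{i-1}$.

\emph{Step 2: if $v$ splits an interval, gain a vine.} Let $I$ be the newborn
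interval. In $G_{i-1}$ the vertex $v$ has exactly two neighbors. They are
endpoints of the two threads, at time $i$, that contain the two parts of the
split interval. Each of these threads has at least $m_I$ vertices.

Take a simple path from $v$ to $u$ within the backbone in $G_{i-1}$. It starts
along one of the two threads, say $q$. It runs through all of $q$, since the
vertices of $q$ have degree two and $u$ is not plain. Together with the edge
$uv$, it forms a cycle in the backbone. The rest of this cycle joins the only
two outside neighbors of $q$, so the backbone stays connected when $q$ is
removed. Make $q$ a vine. The weight rises by $w(|q|)\ge w(m_I)$, as required.
\end{proof}

\begin{lemma}\label{lem:weight}
Every vine decomposition of $H$ has weight at most $3(\rho+1)$.
\end{lemma}
\begin{proof}
Vines with fewer than $g$ vertices have weight zero, so we may assume that
some vine $p$ has $|p|\ge g$. By Lemma~\ref{lem:rand}, its weight is at most
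$1+\log(|p|/g)\le2\rho+2$. Delete the first $g-1$ vertices of $p$, and move
the rest of $p$ into the backbone. The other vines now belong to a vine
decomposition of a subgraph on $k+1$ vertices. By Lemma~\ref{lem:det}, their
total weight is at most $\rho+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Lemmas~\ref{lem:exchange} and~\ref{lem:weight} give $W\le3(\rho+1)+s$.
Propositions~\ref{prop:leaves} and~\ref{prop:start} give
$s+t\le11\ell\le44(\rho+1)$. Every eviction of sub-phase III is from an
interval. Summing Lemma~\ref{lem:upper} over the intervals, the number of
these evictions is at most
\[ 2g\bigl(W+(s+2t)+2(s+t)\bigr)\le2g\bigl(3(\rho+1)+4(s+t)\bigr)
   \le358\,g(\rho+1). \qedhere \]
\end{proof}

\section{Refined Locality of Reference}\label{sec:ext}

Our bounds for a phase depend only on $H$, so they carry over to the
\emph{extended access graphs} of~\cite{FM06}. In such a graph the vertices are
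labeled by pages, possibly with repetitions, and the requests are the labels
along a walk. Let $\Delta(G)$ be the least distance between two distinct
vertices with the same label.

\begin{theorem}
If $\varepsilon>0$ and $\Delta(G)>(1+\varepsilon)k$, then
\begin{align*}
r_{\rto}(G,k)&\le\max\{16\,r^\infty_\obl(G,k)+32,\ 2/\varepsilon\},\\
r_{\dto}(G,k)&\le\max\{732\,(r^\infty(G,k)+1),\ 2/\varepsilon\}.
\end{align*}
\end{theorem}
\begin{proof}
A phase with $g>\varepsilon k$ costs at most $k<g/\varepsilon$. Suppose that
$g\le\varepsilon k$. The vertices visited in this phase and the preceding one
form a connected subgraph with $k+g$ labels. If a label occurred twice, a
shortest path in this subgraph between two distinct, equally labeled vertices
would have at most $k+g<\Delta(G)$ edges. So the labels are distinct, $H$ is a
copy of a subgraph of $G$, and the bounds for a phase in
Sections~\ref{sec:rto} and~\ref{sec:dto} apply. Lemma~\ref{lem:opt} completes
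the proof.
\end{proof}

\section{Concluding Remarks}

Two choices keep the proof short. The first is to treat the two ends of a new
edge differently. The end that the walk leaves is already marked, so it splits
no interval, and it costs the lower bound at most one unit. Only the end that
the walk enters can create an interval, and there a new vine is always
available. The second is to measure lengths in units of $g$. Any vine of
positive weight is then long enough to absorb the $g-1$ surplus vertices,
which makes the passage to $k+1$ vertices in Lemma~\ref{lem:weight} immediate.

We have not revisited the impossibility results or the hashing implementation
in~\cite{FM06}, which do not depend on Lemma~\ref{lem:main}. Nor do we address
the conjecture made there that very strongly competitive truly online
algorithms exist for all extended access graphs with $\Delta(G)>k$.

\begin{thebibliography}{9}

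\bibitem{BK11}
A.~Bankevich and D.~Karpov.
\newblock Bounds of a number of leaves of spanning trees.
\newblock arXiv:1111.3266, 2011.

\bibitem{BIRS95}
A.~Borodin, S.~Irani, P.~Raghavan, and B.~Schieber.
\newblock Competitive paging with locality of reference.
\newblock {\em J. Comput. Syst. Sci.}, 50(2):244--258, 1995.

\bibitem{FK95}
A.~Fiat and A.~R. Karlin.
\newblock Randomized and multipointer paging with locality of reference.
\newblock In {\em Proc. 27th ACM Symposium on Theory of Computing}, pages
626--634, 1995.

\bibitem{FKLMSY91}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
\newblock Competitive paging algorithms.
\newblock {\em J. Algorithms}, 12:685--699, 1991.

\bibitem{FM06}
A.~Fiat and M.~Mendel.
\newblock Truly online paging with locality of reference.
\newblock arXiv:cs/0601127, 2006. Extended abstract in {\em Proc. 38th
Symposium on Foundations of Computer Science}, pages 326--335, 1997.

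\bibitem{IKP96}
S.~Irani, A.~R. Karlin, and S.~Phillips.
\newblock Strongly competitive algorithms for paging with locality of
reference.
\newblock {\em SIAM J. Comput.}, 25(3):477--497, 1996.

\bibitem{KW91}
D.~J. Kleitman and D.~B. West.
\newblock Spanning trees with many leaves.
\newblock {\em SIAM J. Discrete Math.}, 4(1):99--106, 1991.

\bibitem{LR96}
H.-I. Lu and R.~Ravi.
\newblock The power of local optimization: Approximation algorithms for
maximum-leaf spanning tree.
\newblock Technical Report CS-96-05, Brown University, 1996.

\end{thebibliography}

\end{document}
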